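\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\q}{\bm q}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\begin{document}

\begin{center}
{\large\bf Lowest-order lepton scattering between arbitrary Landau levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We calculate the tree-level cross sections for $e^-e^+\to\mu^-\mu^+$, $e^-\mu^-\to e^-\mu^-$, Bhabha scattering and M\o ller scattering in a uniform magnetic field. The field strength, the masses, and the Landau levels and spins of all four leptons are arbitrary. Each cross section is a finite combination of exponential integrals and of two further functions, which carry the interference and are the same for all levels. We then sum over the excited final levels for ground-state beams of masses $m_1,m_2$, centre-of-mass momentum $p$ and relative velocity $v$. With channels near threshold excluded, electron-muon, Bhabha and M\o ller scattering obey one law,
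$\sigma_{\rm exc}=\frac{4\pi\alpha^2}{eBv^2}\big[\ln\frac{sp^2}{eB\,m_1m_2}-\gamma_E\big]$,
with a relative error $O(eB/p^2)$ that is uniform in the masses. For such beams the M\o ller interference is strictly destructive at nonzero electron mass. Annihilation proceeds through a real photon, is of first order in $\alpha$, and does not follow the $eB/s^2$ law reported earlier.

\medskip
\noindent{\bf Keywords}: Landau levels, Bhabha scattering, M\o ller scattering, electron-muon scattering, Hankel transform

\section{Introduction}
Magnetic fields far above $m^2/e$, where $m$ is the electron mass, occur near magnetars \cite{HL} and are expected in non-central heavy-ion collisions \cite{SIT}. They quantize the transverse motion of leptons, so collision rates have to be computed level by level.

Tiwari and Patra \cite{TP} studied the four one-photon-exchange processes of electrons and muons, for massless leptons in the lowest Landau level (LLL) and with the transverse wave functions replaced by constants. They reported $\sigma(e^-e^+\to\mu^-\mu^+)=\pi\alpha^2eB/s^2$, no interference in Bhabha and M\o ller scattering, and infrared-divergent $t$-channel cross sections. Kostenko and Thompson \cite{KT} obtained Bhabha backscattering within the LLL, with the mass and the photon width included, in the limit of zero magnetic length. The interference is absent there too. Exact expressions for electron-electron and electron-proton collisions with Landau excitation go back to Langer \cite{Langer} and to Storey and Melrose \cite{SM}; see also \cite{Bussard,PL} for Coulomb collisions with ions. The one-photon lepton tensor is known for all levels \cite{HTY}. Most recently Kiuru et al.\ \cite{Kiuru} treated, for arbitrary levels and spins, all tree-level $2\to2$ processes without an internal photon. They left Bhabha and M\o ller scattering for future work.

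Here we evaluate all four processes for arbitrary levels, spins, masses and field. To our knowledge three results are new: the Bhabha cross section beyond the LLL, the reduction of all these cross sections to three transcendental functions, Eq.~\eqref{main}, and the sum over final levels with its constant term and error bound, Eq.~\eqref{law}. We borrow two devices from the theory of two-dimensional electrons. These are the Fourier relation between direct and exchange interactions \cite{FPA} and the Laguerre expansion behind Haldane's pseudopotentials \cite{Haldane}.

Sections 2.1 and 2.2 fix the notation and the spinors, and Sections 2.3 and 2.4 give the matrix elements. Section 3 derives the general cross section. We apply it to the four processes in Sections 3.1--3.4 and sum over levels in Section 3.5. Section 4 discusses the results, and the appendices contain the longer calculations.

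\section{Lepton scattering in a magnetic field}

\subsection{Notations}
The field points along $+z$, and we write $\beta=eB>0$ and $e^2=4\pi\alpha$. A lepton of mass $m_i$ in level $n_i$ has longitudinal momentum $p_i=(E_i,p_{iz})$, with
\[
p_i^\pm=E_i\pm p_{iz},\qquad p_i^+p_i^-=M_i^2=m_i^2+2n_i\beta .
\]
The Mandelstam variables are formed from these two-vectors. In the frame of zero total $p_z$ the incoming electron moves along $+z$, and $p,p'$ are the initial and final values of $|p_z|$.

Legs 1 and 2 of a diagram are kets, and legs 3 and 4 are bras. Set $k_i=p_i$ for a negative lepton and $k_i=-p_i$ for a positive one, so that $k_1+k_2=k_3+k_4$. The \emph{direct} diagram has the fermion lines $(31),(42)$, and the \emph{exchange} diagram has $(41),(32)$. Their photon virtualities define
\begin{equation}
a=-\frac{(k_3-k_1)^2}{2\beta}=-\frac{t}{2\beta},\qquad b=-\frac{(k_4-k_1)^2}{2\beta}.
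\end{equation}
The legs are assigned as follows.
\begin{center}
\begin{tabular}{l|cccc|l|c}
process&1&2&3&4&diagrams&$-2\beta b$\\ \hline
annihilation&$e^-$ in&$\mu^+$ out&$\mu^-$ out&$e^+$ in&exchange&$s$\\
$e^-\mu^-$&$e^-$ in&$\mu^-$ in&$e^-$ out&$\mu^-$ out&direct&\\
Bhabha&$e^-$ in&$e^+$ out&$e^-$ out&$e^+$ in&both&$s$\\
M\o ller&$e^-$ in&$e^-$ in&$e^-$ out&$e^-$ out&both&$u$
\end{tabular}
\end{center}
A \emph{channel} is a choice of four levels, four spins and the sign of $p_{3z}$ (forward or backward). In M\o ller scattering we take $p_{3z}>0$, which counts each final state once. We also use
\[
\Delta=n_3+n_4-n_1-n_2,\quad \ell=|\Delta|,\quad \varepsilon=(-1)^{\max(\Delta,0)},\quad D=\min(n_1+n_2,\,n_3+n_4).
\]

\subsection{Dirac spinors and currents}
The kinetic momentum satisfies $[\pi_x,\pi_y]=-i\beta$. The operator $\hat a=(\pi_x-i\pi_y)/\sqrt{2\beta}$ lowers the oscillator states $|n\rangle$. It commutes with the guiding centre $\bm R=(x-\pi_y/\beta,\ y+\pi_x/\beta)$, for which $[R_x,R_y]=i/\beta$. For a transverse vector $\q$ of azimuth $\phi$,
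\begin{equation}
e^{i\q\cdot\bm r}=e^{i\q\cdot\bm R}\,e^{\zeta\hat a^\dagger-\bar\zeta\hat a},\qquad \zeta=\sqrt\xi\,e^{-i\phi},\qquad \xi=\frac{\q^2}{2\beta}.
\end{equation}
Normal ordering gives the matrix elements of the second factor,
\begin{equation}\label{d}
d_{n'n}=e^{-\xi/2}\sum_{k=0}^{\min(n,n')}\frac{\sqrt{n!\,n'!}\;\zeta^{n'-k}(-\bar\zeta)^{n-k}}{k!\,(n-k)!\,(n'-k)!}.
\end{equation}
We set $d_{n'n}=0$ if an index is negative.

In level $n$ the spin-up components of a Dirac spinor multiply $|n-1\rangle$ and the spin-down components multiply $|n\rangle$. Collect their coefficients in the chiral basis into the doublets $X=(\psi_{R\up},\psi_{L\dn})^T$ and $Y=(\psi_{L\up},\psi_{R\dn})^T$. The Dirac equation becomes $k^+Y=M\,\mathsf R_\theta X$ and $k^-X=M\,\mathsf R_{-\theta}Y$, where
\[
\mathsf R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad M\cos\theta=m,\qquad M\sin\theta=\sqrt{2n\beta}.
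\]
Its solutions of norm $2E$ are
\begin{equation}\label{XY}
X=\sqrt{p^+}\,\mathsf R_{-\theta/2}\,\chi,\qquad Y=\pm\sqrt{p^-}\,\mathsf R_{\theta/2}\,\chi\qquad\text{for }k=\pm p .
\end{equation}
The choices $\chi=(1,0)^T$ and $(0,1)^T$ give the Sokolov--Ternov spin states \cite{ST}. For $n=0$ only the second exists.

The matrix element of $\gamma^0\gamma^\mu e^{i\q\cdot\bm r}$ between legs $j$ and $i$ is $\J^\mu_{ji}(\q)\,e^{i\q\cdot\bm R}$. With $\J^\pm=\J^0\pm\J^3$ and $\J^{R,L}=\J^1\pm i\J^2$,
\begin{equation}\label{J}
\begin{aligned}
\J^+_{ji}&=2\big(X_{j\up}X_{i\up}\,d_{n_j-1,n_i-1}+X_{j\dn}X_{i\dn}\,d_{n_jn_i}\big),\\
\J^-_{ji}&=2\big(Y_{j\up}Y_{i\up}\,d_{n_j-1,n_i-1}+Y_{j\dn}Y_{i\dn}\,d_{n_jn_i}\big),\\
\J^R_{ji}&=2\big(X_{j\up}Y_{i\dn}-Y_{j\up}X_{i\dn}\big)\,d_{n_j-1,n_i},\\
\J^L_{ji}&=2\big(Y_{j\dn}X_{i\up}-X_{j\dn}Y_{i\up}\big)\,d_{n_j,n_i-1}.
\end{aligned}
\end{equation}
The scalar product is $\J\cdot\J'=\frac12(\J^+\J'^-+\J^-\J'^+-\J^R\J'^L-\J^L\J'^R)$.

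\subsection{Matrix elements for the electron-muon processes}
Every monomial $\zeta^\mu\bar\zeta^\nu$ in the product of the two currents of a diagram has $\mu-\nu=\Delta$, $\mu\le n_3+n_4$ and $\nu\le n_1+n_2$. Therefore
\begin{equation}\label{PQ}
\begin{aligned}
\J_{31}(\q)\cdot\J_{42}(-\q)&=e^{-i\Delta\phi}\,\xi^{\ell/2}e^{-\xi}P(\xi),\\
\J_{41}(\q)\cdot\J_{32}(-\q)&=e^{-i\Delta\phi}\,\xi^{\ell/2}e^{-\xi}Q(\xi),
\end{aligned}
\end{equation}
where $P$ and $Q$ are real polynomials of degree at most $D$, given explicitly by \eqref{d}--\eqref{J}. With the photon propagators included, the two diagrams give, up to a common phase,
\begin{equation}\label{fg}
\begin{aligned}
\mathfrak M_{\rm d}(\q)&=\frac{e^2}{2\beta}e^{-i\Delta\phi}f(\xi),&\qquad f&=\xi^{\ell/2}e^{-\xi}\frac{P(\xi)}{\xi+a},\\
\mathfrak M_{\rm x}(\q)&=\frac{e^2}{2\beta}e^{-i\Delta\phi}g(\xi),& g&=\xi^{\ell/2}e^{-\xi}\frac{Q(\xi)}{\xi+b}.
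\end{aligned}
\end{equation}
The first describes $e^-\mu^-\to e^-\mu^-$ and the second $e^-e^+\to\mu^-\mu^+$.

In the $s$ channel $b<0$, so the photon is real at $\xi_0=-b$ and its width must be kept. In the rest frame of $k_4-k_1$ it has energy $\omega=\sqrt{2\beta\xi_0}$. Its two modes are polarized along $\hat z$ ($r=\,\parallel$) and along $\hat z\times\q$ ($r=\,\perp$) \cite{BS}. Write $Q=Q_\parallel+Q_\perp$, where $Q_\parallel$ comes from the term $-\J^3_{41}\J^3_{32}$. At $\xi_0$ current conservation cancels the time components against those along $\q$, so $Q_\perp(\xi_0)$ belongs to the second mode alone. As in \cite{KT} we use a fixed width, here one for each mode:
\begin{equation}\label{width}
\frac{Q}{\xi+b}\ \longrightarrow\ \sum_r\frac{Q_r}{\xi+b_r},\qquad b_r=b-\frac{i\omega\Gamma_r}{2\beta}.
\end{equation}
The total decay rates $\Gamma_r$ follow from \eqref{Gamma} below. With excited beams $t$ or $u$ can also be positive, and we then treat that diagram in the same way. For a spacelike photon, sums over $r$ stand for the single unshifted term.

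\subsection{Matrix elements for Bhabha and M\o ller scattering}
The functions \eqref{fg} cannot simply be subtracted, because the two diagrams act differently on the guiding centres. Let $U(\q)=e^{i\q\cdot(\bm R_1-\bm R_2)}$, and let $S$ interchange the two guiding-centre states. The transition operator on these states is
\begin{equation}
T=\int\frac{d^2q}{(2\pi)^2}\Big[\mathfrak M_{\rm d}(\q)\,U(\q)-\mathfrak M_{\rm x}(\q)\,S\,U(\q)\Big].
\end{equation}
The operators $e^{i\q\cdot\bm R}$ are complete and have $\Tr e^{i\q\cdot\bm R}=2\pi\beta\,\delta^2(\q)$. This gives $S=\int d^2q\,U(\q)/(2\pi\beta)$. Since $U(\q)U(\q')=e^{-i\q\times\q'/\beta}U(\q+\q')$, we obtain
\begin{equation}\label{T}
T=\int\frac{d^2q}{(2\pi)^2}\,\mathfrak M(\q)U(\q),\qquad
\mathfrak M(\q)=\mathfrak M_{\rm d}(\q)-\int\frac{d^2q'}{2\pi\beta}\,e^{-i\q\times\q'/\beta}\,\mathfrak M_{\rm x}(\q').
\end{equation}
The angular integral produces the Bessel function $J_{-\Delta}=\varepsilon J_\ell$. Hence
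\begin{equation}\label{M}
\mathfrak M=\frac{e^2}{2\beta}e^{-i\Delta\phi}\,(f-\varepsilon Hg),\qquad
(Hg)(\xi)=\int_0^\infty d\eta\,J_\ell\big(2\sqrt{\xi\eta}\big)\,g(\eta).
\end{equation}
The Hankel transform $H$ is unitary and self-adjoint on $L^2(0,\infty)$. Equation \eqref{M} also covers the electron-muon processes, with $f=0$ or $g=0$.

\section{Cross section}
For fixed guiding-centre states the collision is one-dimensional, and its probability is $|\langle T\rangle|^2/(16spp')$. An area $\mathcal A$ holds $\mathcal N=\beta\mathcal A/2\pi$ such states per lepton. Averaging over the incoming states and summing over the outgoing ones gives $\sigma=\mathcal A\,\mathcal N^{-2}\Tr T^\dagger T/(16spp')$. By \eqref{T}, $\Tr T^\dagger T=\mathcal N(\beta/2\pi)\int d^2q\,|\mathfrak M|^2/(2\pi)^2$. The cross section of a channel is therefore
\begin{equation}\label{sigma}
\sigma=\frac{\pi\alpha^2}{8\beta\,s\,p\,p'}\;I,\qquad I=\int_0^\infty d\xi\,|f-\varepsilon Hg|^2 .
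\end{equation}

To evaluate $I$, divide the polynomials by their denominators and expand the quotients in Laguerre polynomials:
\begin{equation}\label{div}
\begin{aligned}
\sum_r\frac{P_r(\xi)}{\xi+a_r}&=\sum_r\frac{A_r}{\xi+a_r}+\sum_{j=0}^{D-1}x_jL_j^\ell(2\xi),&\quad A_r&=P_r(-a_r),\\
\sum_r\frac{Q_r(\xi)}{\xi+b_r}&=\sum_r\frac{B_r}{\xi+b_r}+\sum_{j=0}^{D-1}y_jL_j^\ell(2\xi),& B_r&=Q_r(-b_r).
\end{aligned}
\end{equation}
On the $j$th Laguerre term $H$ acts as $(-1)^j$, so only the pole terms need a nontrivial transform. Put $C_j=x_j-\varepsilon(-1)^jy_j$ and $h_j=(j+\ell)!/(2^{\ell+1}j!)$. Appendix A shows that, whenever the $a_r$ and $b_r$ that occur lie off $(-\infty,0]$,
\begin{equation}\label{main}
\boxed{\begin{aligned}
I={}&\sum_{r,r'}\Big[\bar A_rA_{r'}G_\ell(\bar a_r,a_{r'})+\bar B_rB_{r'}G_\ell(\bar b_r,b_{r'})-2\varepsilon\re\big\{\bar A_rB_{r'}W_\ell(\bar a_r,b_{r'})\big\}\Big]\\
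&+\sum_{j=0}^{D-1}\Big[h_j|C_j|^2+2\re\Big\{\bar C_j\sum_r\big(A_rV_j(a_r)-\varepsilon(-1)^jB_rV_j(b_r)\big)\Big\}\Big].
\end{aligned}}
\end{equation}
Here a bar denotes complex conjugation. The functions $V_j$ and $G_\ell$ are built from the exponential integrals $\E_k(x)=e^xE_k(x)$, which obey $\E_0=1/x$ and $k\E_{k+1}=1-x\E_k$:
\begin{equation}\label{V}
V_j(a)=2h_j\sum_{k=0}^j(-1)^k\binom jk\E_{\ell+k+1}(2a),\qquad G_\ell(a,a')=\frac{V_0(a)-V_0(a')}{a'-a}.
\end{equation}
We abbreviate $G_\ell(\bar a,a)$ as $G_\ell(a)$, so that
\begin{equation}\label{G}
G_\ell(a)=\int_0^\infty\frac{\xi^\ell e^{-2\xi}\,d\xi}{|\xi+a|^2}
\ \overset{a>0}{=}\ \frac{\ell!}{2^{\ell-1}}\big[\E_\ell(2a)-\E_{\ell+1}(2a)\big].
\end{equation}
The interference function is
\begin{equation}\label{W}
W_\ell(a,b)=\sum_{j=0}^\infty\frac{(-1)^j}{h_j}V_j(a)V_j(b)
=\ell!\int_1^\infty\frac{dc\;e^{-a(c-1)}}{c\,(1+c)^\ell}\,\E_{\ell+1}\Big(b+\frac bc\Big),
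\end{equation}
where the integral form requires $\re a>0$. For $\ell\ge1$ it satisfies
\begin{equation}\label{rec}
W_{\ell+1}=\ell\,W_\ell-ab\,W_{\ell-1}+\frac{(\ell-1)!}{2^\ell}\big[2a\,\E_\ell(2a)+2b\,\E_\ell(2b)-1\big].
\end{equation}
Thus \emph{the three functions $\E_1$, $W_0$ and $W_1$ suffice for all four processes, all levels and all spins}. The sums in \eqref{main} are finite, and the coefficients are algebraic in the masses, the momenta, $\beta$ and the widths.

Excited leptons decay by synchrotron emission, so the case of most interest has both beams in the LLL. For such \emph{ground-state beams}, of masses $m_1$ and $m_2$, we call the level of leg 3 $n$ and that of the other outgoing lepton $n'$. We write
\begin{equation}\label{Z}
N=n+n',\quad w=\frac{s-m_1^2-m_2^2}2,\quad v=\frac{p\sqrt s}{w},\quad Z_\pm=w(w-N\beta)+m_1^2m_2^2\pm spp' .
\end{equation}
The forward and backward values of $a$ are denoted by $a_+$ and $a_-$.

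\subsection{Annihilation: $e^-e^+\to\mu^-\mu^+$}
Let $\J^r$ be the component of a current along the polarization $r$, taken at $\xi_0=s/2\beta$. With $\beta/2\pi$ guiding-centre states per unit area, the golden rule gives the rate of photon decay into a pair $F$ of given levels and spins:
\begin{equation}\label{Gamma}
\Gamma_{r\to F}=\frac1{2\sqrt s}\,\frac\beta{2\pi}\,\frac{2e^2|\J^r_{32}|^2}{4p'\sqrt s}=\frac{\alpha\beta\,|\J^r_{32}|^2}{2sp'} .
\end{equation}
Both directions of emission are included, and $\Gamma_r$ is the sum over all open pairs. In particular $\Gamma_r>0$ whenever the incoming pair couples to mode $r$.

The product $Q_\parallel Q_\perp$ cancels between the two directions (Appendix B). Each remaining term of $\int|g|^2d\xi$ contains a Lorentzian of area $2\pi\beta/(\sqrt s\,\Gamma_r)$. Since $\Gamma_r\propto\alpha$, we find for arbitrary levels, at fixed $s$ away from thresholds,
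\begin{equation}\label{res}
\sigma(e^-e^+\to F)=\sum_r\frac{\pi^2\alpha\,|\J^r_{41}|^2}{\beta p\sqrt s}\;\frac{\Gamma_{r\to F}}{\Gamma_r}+O(\alpha^2).
\end{equation}
This is the one-photon annihilation cross section \cite{DB} multiplied by a branching ratio.

For ground-state beams, \eqref{J} gives
\begin{equation}\label{JLLL}
\J^\mu_{41}=(0,0,0,\,2m\,e^{-\xi/2}).
\end{equation}
If the muons are also in the LLL, then $|Q|=4mm_\mu$, and the sum over both directions is
\begin{equation}
\sigma=\frac{4\pi\alpha^2m^2m_\mu^2}{\beta\,s\,p\,p'}\,G_0(b_\parallel).
\end{equation}
In the theory of electrons and muons only LLL pairs are open for $2m_\mu<\sqrt s<m+\sqrt{m^2+2\beta}$. In that range \eqref{res} becomes
\begin{equation}\label{annLLL}
\sigma=\frac{4\pi^2\alpha\,m^2e^{-s/2\beta}}{\beta p\sqrt s}\;\frac{m_\mu^2\,p}{m_\mu^2\,p+m^2p'}+O(\alpha^2).
\end{equation}
This replaces the law $\pi\alpha^2\beta/s^2$ of \cite{TP}. The current \eqref{JLLL} vanishes at $m=0$, in agreement with the selection rule of \cite{HTY}. The massless electron tensor of \cite{TP} also vanishes once the opposite signs of the two incoming $p_z$ are kept.

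\subsection{Electron-muon scattering: $e^-\mu^-\to e^-\mu^-$}
For ground-state beams $D=0$ and $\ell=N$. Summing over the final spins (Appendix B) gives the forward and backward cross sections
\begin{equation}\label{emu}
\sigma^\pm_{nn'}=\frac{\pi\alpha^2}{\beta\,s\,p\,p'}\;\frac{Z_\pm\,G_N(a_\pm)}{n!\,n'!}.
\end{equation}
For nonzero masses $a_\pm>0$ except in the elastic forward channel, so every other channel is infrared finite. In the elastic forward channel only the guiding centres change. There a cut $|\q|>\epsilon$ gives $\sigma=4\pi\alpha^2E_2(\epsilon^2/\beta)/(v^2\epsilon^2)$, with $E_2$ the exponential integral. Since $E_2(0)=1$, the leading divergence has the Rutherford coefficient of the vacuum. It is not halved by the field, as was found in \cite{TP}.

\subsection{Bhabha scattering: $e^-e^+\to e^-e^+$}
For arbitrary levels the result is \eqref{sigma} with \eqref{main}. As an example take backscattering within the LLL. Then $P=4m^2$, $Q=Q_\parallel=-4m^2$ and $a=2p^2/\beta$, so at any field strength
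\begin{equation}\label{bhabha}
\sigma=\frac{2\pi\alpha^2m^4}{\beta\,s\,p^2}\Big[G_0(a)+G_0(b_\parallel)+2\re W_0(a,b_\parallel)\Big].
\end{equation}
If we drop $W_0$ and replace $e^{-2\xi}$ by 1 in \eqref{G}, we get
\[
\frac{\pi\alpha^2m^4}{s\,p^4}\Big[1+\frac{4p^2}{\sqrt s\,\Gamma_\parallel}\Big(\frac\pi2+\arctan\frac{\sqrt s}{\Gamma_\parallel}\Big)\Big],
\]
which is Eq.~(35) of \cite{KT}. The interference is nevertheless present. Insert $\E_1(x)=-\ln x-\gamma_E+O(x\ln x)$ in \eqref{W}, where $\gamma_E$ is Euler's constant. For $a,b\to0$ at a fixed ratio this gives
\[
W_0(a,b)=(\ln a+\gamma_E)(\ln b+\gamma_E)-\frac{\pi^2}{12}+o(1).
\]
The interference is thus smaller than $G_0(a)\simeq1/a$ by a factor $a\ln^2a$, which explains its absence at zero magnetic length.

\subsection{M\o ller scattering: $e^-e^-\to e^-e^-$}
For ground-state beams $a=a_+$ and $b=a_-$, with $a_\pm=(p^2\mp pp')/\beta-N/2$. The spin sums of Appendix B give, for any final levels with $N\ge1$,
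\begin{equation}\label{moller}
\sigma_{nn'}=\frac{\pi\alpha^2}{\beta\,s\,p\,p'\,n!\,n'!}\Big[Z_+G_N(a_+)+Z_-G_N(a_-)-2m^2(2w-N\beta)\,W_N(a_+,a_-)\Big].
\end{equation}
The integrand in \eqref{W} is positive, and $2w-N\beta=p_1\cdot p_2+p_3\cdot p_4>0$. The interference is therefore strictly destructive for all $n,n'$ when $m>0$. Its absence in \cite{TP} reflects the factor $m^2$.

The coefficients can be checked against the vacuum, where $N\beta$ corresponds to $p^2\sin^2\vartheta$ and $p'$ to $p\cos\vartheta$. With $\gamma=w/m^2$ and $x=\cos^2\vartheta$,
\[
\frac{Z_+}{t^2}+\frac{Z_-}{u^2}-\frac{2m^2(2w-N\beta)}{tu}
=\frac{m^4\big[\gamma^2(1+6x+x^2)-2\gamma(1-x)+1-x^2\big]}{4p^4(1-x)^2}.
\]
This is Bincer's angular distribution for parallel spins \cite{Bincer}.

\subsection{Sum over the final Landau levels}
Let $\sigma_{\rm exc}$ be the cross section of ground-state beams, summed over all final spins, directions and levels with $N\ge1$ and $p'\ge p/2$. A cut of this kind is needed for a statement valid at every energy, because \eqref{sigma} has an integrable $1/p'$ singularity at each threshold. In Appendix C we prove that, for $e^-\mu^-$, Bhabha and M\o ller scattering with nonzero masses and $p^2\ge20\beta$,
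\begin{equation}\label{law}
\boxed{\ \sigma_{\rm exc}=\frac{4\pi\alpha^2}{\beta v^2}\Big[L-\gamma_E+O\Big(\frac{\beta L}{p^2}\Big)\Big],\qquad L=\ln\frac{s\,p^2}{\beta\,m_1m_2}.\ }
\end{equation}
The implied constant does not depend on the masses, the energy or the field. One formula therefore covers slow leptons in a weak field, where $L\simeq\ln(m_1m_2v^2/\beta)$, and ultrarelativistic leptons in a supercritical field, where $L\simeq\ln[s^2/(4\beta m_1m_2)]$. The logarithm comes from dipole excitation, as in Bethe's theory of atomic collisions \cite{Bethe}. A related magnetic Coulomb logarithm is known for the stopping of protons \cite{NSW}.

\section{Results and Discussions}
Equations \eqref{sigma} and \eqref{main} give the polarized cross sections of the four photon-exchange processes between arbitrary Landau levels. They include the two processes left open in \cite{Kiuru} and contain the Bhabha formula of \cite{KT} as a limit. They also change the picture drawn in \cite{TP}. The leading annihilation cross section \eqref{annLLL} is of order $\alpha$ and falls as $1/B$ in a strong field. The interference terms survive at nonzero mass. The infrared-finite cross section \eqref{law} grows logarithmically with energy, and it comes entirely from final states that the LLL approximation omits.

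All of these are lowest-order results. The Born approximation needs relative velocities large compared with $\alpha$, so it fails very close to a threshold. Vacuum polarization enters only through \eqref{width}, although \eqref{main} also allows constant real shifts of the poles, such as a screening mass. Radiative corrections to the $O(\alpha)$ term in \eqref{res} are formally of the same order as the non-resonant terms, and we have not computed them. Finally, an excited lepton can emit a real photon below the pair threshold, which the other lepton can absorb at any distance. In such a channel the damping $\Gamma_r$ has to be supplied by the surrounding medium.

\appendix
\section{The transverse integrals}
Define $\varphi_j=\xi^{\ell/2}e^{-\xi}L_j^\ell(2\xi)$ and $\rho_a=\xi^{\ell/2}e^{-\xi}/(\xi+a)$. The $\varphi_j$ form an orthogonal basis of $L^2(0,\infty)$, with $\int\varphi_j^2=h_j$. Integrating the Bessel series term by term gives
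\begin{equation}\label{weber}
H\big[\eta^{\ell/2}e^{-c\eta}\big]=c^{-\ell-1}\xi^{\ell/2}e^{-\xi/c}\qquad(c>0).
\end{equation}
On the generating function $\sum_j\varphi_j\tau^j=(1-\tau)^{-\ell-1}\xi^{\ell/2}e^{-\xi(1+\tau)/(1-\tau)}$, the transform therefore acts as $\tau\to-\tau$. Hence $H\varphi_j=(-1)^j\varphi_j$, and \eqref{div} yields
\begin{equation}\label{F}
f-\varepsilon Hg=\sum_rA_r\rho_{a_r}-\varepsilon\sum_rB_rH\rho_{b_r}+\sum_{j<D}C_j\varphi_j .
\end{equation}
The squared norm of \eqref{F} is \eqref{main}, with
\[
V_j(a)=\int\varphi_j\rho_a,\qquad G_\ell(a,a')=\int\rho_a\rho_{a'},\qquad W_\ell(a,b)=\int\rho_a\,H\rho_b .
\]

To evaluate these integrals we use
\begin{equation}\label{Eint}
\int_0^\infty\frac{\xi^ke^{-c\xi}}{\xi+a}\,d\xi=k!\,c^{-k}\,\E_{k+1}(ca).
\end{equation}
The power series of $L_j^\ell$ then gives $V_j$ in \eqref{V}, and partial fractions give $G_\ell$. The second form in \eqref{G} follows from $\E_{k+1}'=\E_{k+1}-\E_k$.

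The series in \eqref{W} is Parseval's identity, and so converges absolutely. For the integral form write $\rho_a=\int_1^\infty dc\,e^{-a(c-1)}\xi^{\ell/2}e^{-c\xi}$, then apply \eqref{weber} and \eqref{Eint}.

For the recurrence put $\mathcal K_\ell=(\xi\eta)^{\ell/2}J_\ell(2\sqrt{\xi\eta})$, so that
\[
W_\ell=\iint\frac{\mathcal K_\ell\,e^{-\xi-\eta}\,d\xi\,d\eta}{(\xi+a)(\eta+b)},\qquad \mathcal K_{\ell+1}=\ell\,\mathcal K_\ell-\xi\eta\,\mathcal K_{\ell-1}.
\]
In the last term use
\[
\frac{\xi\eta}{(\xi+a)(\eta+b)}=1-\frac a{\xi+a}-\frac b{\eta+b}+\frac{ab}{(\xi+a)(\eta+b)} .
\]
The first three pieces are integrated with \eqref{weber} at $c=1$ and \eqref{Eint}. The fourth gives $ab\,W_{\ell-1}$. This proves \eqref{rec}.

\section{Spin sums and kinematics}
\noindent{\bf Reflection.} By \eqref{XY}, reversing $p_z$ sends $(X,Y)$ to $\pm(\sigma_3Y,\sigma_3X)$. When this is done on both legs of \eqref{J}, $\J^3$ is reversed and the other components are unchanged, up to a common sign. So $Q_\parallel Q_\perp$ is odd under reversal of the final pair.

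\medskip
\noindent{\bf Spin sums.} For either component of the doublets that is present, \eqref{XY} gives
\begin{equation}\label{spin}
\sum_\chi X^2=p^+,\qquad\sum_\chi Y^2=p^-,\qquad\sum_\chi XY=\pm m .
\end{equation}
For two negative ground-state beams, $\J^L=0$ on both lines. Then $P=(-1)^{n'}K/\sqrt{n!n'!}$ and $\varepsilon Q=(-1)^{n'}K'/\sqrt{n!n'!}$, where
\[
K=2\big(X_{1\dn}Y_{2\dn}X_{3\dn}Y_{4\dn}+Y_{1\dn}X_{2\dn}Y_{3\dn}X_{4\dn}\big)
\]
and $K'$ is $K$ with $3\leftrightarrow4$. We have $p_1^\pm p_2^\mp=w\pm p\sqrt s$ and, in the forward direction, $p_3^\pm p_4^\mp=w-N\beta\pm p'\sqrt s$. Hence
\[
\sum K^2=4\big(p_1^+p_2^-p_3^+p_4^-+p_1^-p_2^+p_3^-p_4^++2m_1^2m_2^2\big)=8Z_\pm
\]
for the two directions. In M\o ller scattering we also need
\[
\sum K'^2=8Z_-,\qquad\sum KK'=8m^2(p_1\cdot p_2+p_3\cdot p_4)=8m^2(2w-N\beta).
\]
Inserting these sums in \eqref{main} gives \eqref{emu} and \eqref{moller}. Since $p'\le p$ and $w^2=sp^2+m_1^2m_2^2$, we have $0\le Z_\pm\le2w^2$.

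In Bhabha scattering of ground-state beams the term $\J^R_{31}\J^L_{42}$ survives when $nn'\neq0$, and
\begin{equation}\label{fB}
\begin{gathered}
f=\frac{\xi^{N/2}e^{-\xi}}{\sqrt{n!n'!}\,(\xi+a)}\Big(K+\frac{\sqrt{nn'}}{\xi}K_1\Big),\\
K_1=-2(X_{3\up}Y_{1\dn}-Y_{3\up}X_{1\dn})(Y_{4\dn}X_{2\up}-X_{4\dn}Y_{2\up}).
\end{gathered}
\end{equation}
Again $\sum K^2=8Z_\pm$, while \eqref{spin} gives
\[
\sum K_1^2=16(p_1\cdot p_3-m^2)(p_2\cdot p_4-m^2)=16\beta^2(n+a)(n'+a).
\]

\medskip
\noindent{\bf Momentum transfer.} Let $\kappa=p_3-p_1$. If $\kappa$ were nonzero and timelike or null, one of the leptons would lose longitudinal mass $M_i$. This is impossible for ground-state beams, so $a>0$ unless $\kappa=0$.

The products of $\kappa$ with the two incoming momenta are $\beta(n+a)$ and $-\beta(n'+a)$. The Gram determinant of three two-vectors vanishes, which gives
\begin{equation}\label{gram}
\frac{2sp^2}{\beta}\,a=m_2^2(n+a)^2+2w(n+a)(n'+a)+m_1^2(n'+a)^2 .
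\end{equation}
The roots of this quadratic are $a_\pm$, and $a_--a_+=2pp'/\beta$ by the definition of $t$. With $\delta=\beta/p^2$ it follows that
\begin{equation}\label{roots}
a_++a_-=\frac2\delta-c_1,\qquad a_+a_-=c_2,\qquad\frac{p'^2}{p^2}=\Big(1-\frac{\delta c_1}2\Big)^2-\delta^2c_2,
\end{equation}
where
\[
c_1=\frac{2(m_2^2+w)n+2(m_1^2+w)n'}{s}\le2N,\qquad c_2=\frac{m_2^2n^2+2wnn'+m_1^2n'^2}{s}\le N^2 .
\]
For equal masses $c_1=N$, so every open channel has $N<2/\delta$.

\section{Derivation of the excitation cross section}
We measure cross sections in units of $2\pi\alpha^2/(\beta v^2)$, in which \eqref{sigma} reads $(p/p')\,I/(16w^2)$. We must show that the sum over channels is $2L-2\gamma_E+O(\delta L)$ for $\delta\le1/20$. We use $p/p'\le2$, $\beta/w\le\delta/2$, $L\ge\ln(4/\delta)$, and
\begin{equation}\label{binom}
\sum_{n+n'=N}\frac1{n!\,n'!}=\frac{2^N}{N!},\qquad G_N(a)\le G_N(0)=\frac{(N-2)!}{2^{N-1}}\quad(N\ge2,\ a>0).
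\end{equation}

\medskip
\noindent{\bf Electron-muon scattering.} Each pair of levels and each direction contributes
\[
\frac p{p'}\,\frac{Z_\pm}{2w^2}\,\frac{G_N(a_\pm)}{n!\,n'!}.
\]
In the backward direction $a_-\ge2pp'/\beta\ge1/\delta$. Summing under the integral in \eqref{G} bounds the backward total by $2\int_0^\infty d\xi\,(\xi+1/\delta)^{-2}=2\delta$. By \eqref{binom}, the forward channels with $N>1/(4\delta)$ give at most $\sum4/[N(N-1)]=O(\delta)$.

Now let $N\delta\le1/4$. These channels are open, because $2N\beta<p^2$. They also pass the cut, because \eqref{roots} gives $p'^2/p^2\ge1-2N\delta$. From \eqref{Z} and \eqref{roots},
\[
\frac p{p'}\,\frac{Z_+}{2w^2}=1+O(N\delta),\qquad a_+=\frac{\delta c_2}2\big[1+O(N\delta)\big]\le\delta N^2 .
\]
For $N\ge3$ the inequality $\xi^{-2}-(\xi+a)^{-2}\le2a\xi^{-3}$ gives
\[
0\le1-\frac{G_N(a_+)}{G_N(0)}\le\frac{4a_+}{N-2}=O(N\delta).
\]
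For $N=2$ we have $G_2(0)-G_2(a_+)\le2a_+\E_1(2a_+)=O(\delta L)$. The channels with $N\ge2$ therefore sum to
\[
\sum_{2\le N\le1/(4\delta)}\frac{2\,[1+O(N\delta)]}{N(N-1)}+O(\delta L)=2+O(\delta L).
\]
For $N=1$, \eqref{G} gives $G_1(a)=-\ln2a-\gamma_E-1+O(a\ln a)$. In the two channels $2a_+$ equals $\delta m_2^2/s$ and $\delta m_1^2/s$, up to factors $1+O(\delta)$. Together they give $2L-2\gamma_E-2+O(\delta L)$. Adding the two parts proves \eqref{law}, for any pair of masses.

\medskip
\noindent{\bf M\o ller scattering.} The first two terms of \eqref{moller} are the forward and backward terms just summed. Using $\E_k(x)\le1/x$ in \eqref{W} gives $W_N(a_+,a_-)\le(N-1)!/(2^Na_-)$. Since $m^2\le w$ and $a_-\ge1/\delta$, the interference at fixed $N$ is at most $4\delta/N$ in magnitude. Its sum over $N<2/\delta$ is $O(\delta L)$.

\medskip
\noindent{\bf Bhabha scattering, direct diagram.} The $K^2$ term from \eqref{fB} has been summed above. The Cauchy--Schwarz inequality gives $|\sum KK_1|\le16w\beta(N/2+a)$, and \eqref{gram} gives $\sum K_1^2\le16\beta wa$. The terms containing $K_1$ are therefore bounded by
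\[
\frac{\delta}{n!\,n'!}\Big[N\Big(\frac N2+a\Big)G_{N-1}(a)+nn'\,a\,G_{N-2}(a)\Big].
\]
From $a/(\xi+a)^2\le1/(4\xi)$ we have $aG_k(a)\le(k-1)!/2^{k+2}$ for $k\ge1$. For $N\ge3$ the bracket is then $O((N-1)!/2^N)$, and the sum at fixed $N$ is $O(\delta/N)$. For $n=n'=1$ we use $aG_0(a)\le1$ and $a\ge\delta/2$, which follows from \eqref{roots}, and obtain $O(\delta\ln\delta^{-1})$. So the $K_1$ terms total $O(\delta L)$.

These bounds also show that the whole direct contribution at fixed $N$ is $O(L)$ for $N=1$ and $O(N^{-2})$ for $N\ge2$.

\medskip
\noindent{\bf Bhabha scattering, annihilation diagram.} By \eqref{JLLL}, $|g|=2me^{-\xi/2}|j(\xi)|/|\xi+b_\parallel|$, where $j$ is $\J^3_{32}$ at a fixed azimuth. By \eqref{J}, $j$ is a combination of $d_{nn'}$ and $d_{n-1,n'-1}$ with constant coefficients of size at most $2\sqrt s$. We have $w\ge s/4$ and $\xi_0\ge2/\delta$. Split $g=g_<+g_>$ into its parts below and above $\xi=\xi_0/2$.

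For $g_<$ we use the classical formula $H[\eta^{k+\ell/2}e^{-\eta}]=k!\,\xi^{\ell/2}e^{-\xi}L_k^\ell(\xi)$ \cite{Szego}, with $k=\min(n,n')$. It states that $e^{-\xi/2}|d_{nn'}|=|H[\eta^{N/2}e^{-\eta}]|/\sqrt{n!n'!}$. Unitarity of $H$ then gives
\[
\sum_{n+n'=N}\int_0^\infty e^{-\xi}|d_{nn'}|^2\,d\xi=\frac12 .
\]
At fixed $N$ the square of $g_<$ thus contributes $O(m^2s/(w^2\xi_0^2))=O(\delta^2)$, and in total $O(\delta)$. By the Cauchy--Schwarz inequality at each $N$, its interference with $f$ is
\[
O\Big(\delta\sqrt L+\sum_{2\le N<2/\delta}\frac\delta N\Big)=O(\delta L).
\]

For $g_>$ let $\|j\|^2$ be the sum of $|j|^2$ over the retained channels. Differentiating the displacement operator gives $\sum_{n'}|\partial_\xi d_{nn'}|^2=(2n+1)/(4\xi)$. Since $n<2/\delta$, we have $\|\partial_\xi j\|^2=O(s/\delta)$ for $\xi\ge\xi_0/2$. In that range
\[
\|j(\xi)\|^2\le2\|j(\xi_0)\|^2+(\xi-\xi_0)^2\,O(s/\delta).
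\]
By \eqref{Gamma}, $\Gamma_\parallel\ge\alpha\beta\|j(\xi_0)\|^2/(4sp)$. Also $|\xi+b_\parallel|\ge|\xi-\xi_0|$ and $\int d\xi\,|\xi+b_\parallel|^{-2}\le2\pi\beta/(\sqrt s\,\Gamma_\parallel)$. The square of $g_>$ therefore contributes $O\big((\alpha^{-1}+\delta^{-1})e^{-1/\delta}\big)$, which is $O(\delta^2)$ with a constant depending only on $\alpha$. Its interference with $f$ is then $O(\delta\sqrt L)$. This completes the proof of \eqref{law}.

\end{document}
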